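\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\Re{{\operatorname{Re}}}
\newcommand\eps{{\varepsilon}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Outliers of perturbed iid matrices via an approximate inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tao states that when a bounded matrix of bounded rank is added to a normalised iid matrix with finite fourth moment, the eigenvalues outside the unit disk almost surely approach those of the perturbation. We give a short proof that uses no earlier result from random matrix theory, not even the Bai--Yin bound on the spectral radius. The idea is to delete from the Neumann series of the resolvent every walk that repeats an edge. What remains is multilinear in the entries, and one second moment computation shows it to be an approximate inverse. The argument also gives a polynomial rate of convergence.
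\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the location of the \emph{outliers} that a low rank perturbation creates in the spectrum of a non-Hermitian random matrix. We work with the model of \cite{tao}.

\begin{definition}[iid random matrix]
Let $(x_{ij})_{i,j\geq 1}$ be an infinite array of independent copies of a complex random variable $x$, the \emph{atom distribution}, with $\E x=0$ and $\E|x|^2=1$. We call the nested sequence $X_n:=(x_{ij})_{1\leq i,j\leq n}$ an \emph{iid random matrix}, and we write $Y_n:=\frac{1}{\sqrt n}X_n$ and $\kappa:=\E|x|^4\geq 1$.
\end{definition}

By the circular law \cite{tv}, the eigenvalues of $Y_n$ equidistribute in the unit disk. When $\kappa<\infty$, Bai and Yin \cite{baiyin} (see also Geman \cite{geman}) showed that the spectral radius of $Y_n$ is almost surely at most $1+o(1)$. The first main result of Tao's paper \cite[Theorem 1.7]{tao} extends this to perturbed matrices. We shall prove it in the following form, in which the original error $o(1)$ is improved to a power of $n$.

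\begin{theorem}[Outliers of bounded rank perturbations]\label{main}
Let $X_n$ be an iid random matrix with $\kappa<\infty$, and let $C_n$ be deterministic $n\times n$ matrices whose ranks and operator norms are $O(1)$. Fix $\eps>0$. Assume that for all large $n$ the matrix $C_n$ has no eigenvalue with $1+\eps<|\lambda|<1+3\eps$, and let $\lambda_1(C_n),\ldots,\lambda_j(C_n)$ be its eigenvalues with $|\lambda|\geq 1+3\eps$. Then almost surely, for all large $n$, the matrix $Y_n+C_n$ has exactly $j$ eigenvalues with $|\lambda|\geq 1+2\eps$, and they can be labeled so that
$$ \lambda_i(Y_n+C_n)=\lambda_i(C_n)+O(n^{-c'})\qquad (1\leq i\leq j). $$
Here $c'>0$ depends only on $\eps$, $\kappa$ and the bound on the rank.
\end{theorem}

Eigenvalues are always counted with algebraic multiplicity.

The proof in \cite{tao} has two substantial parts. One is the Bai--Yin theorem on the operator norms of the powers $Y_n^m$, which is imported, and which rests on truncation and the high moment method. The other is the almost sure decay of the coefficients $u^*Y_n^mv$. This is obtained from a further truncation, the circular law, concentration of measure in a Gaussian model, and a comparison with that model through the enumeration of quadruples of walks. Extensions of the theorem to elliptic matrices, full rank perturbations and products appear in \cite{or}, \cite{bc}, \cite{cow}.

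A different approach, through the polynomial $\det(I-zY_n)$, was introduced by Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{bcg}. They showed that the spectral radius tends to $1$ in probability with no fourth moment hypothesis; see also \cite{mr} for a variant based on Jensen's formula. Han \cite{han} applied the method to perturbations having either boundedly many non-zero entries or entries of size $O(1/n)$; see also \cite{hln} for sparse matrices. The method needs fewer moments than we do. However, it proceeds through tightness and convergence in law, and these do not by themselves give an almost sure statement about the sequence $X_n$.

We replace both parts of the original proof by a single construction. The entries of $X_n^k$ are sums over walks of length $k$. Keeping only the walks with no repeated edge turns the Neumann series of $(I-zY_n)^{-1}$ into a matrix $T(z)$ satisfying
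$$ (I-zY_n)T(z)=I-\Delta(z). $$
The walks contributing to the error $\Delta(z)$ repeat at most one edge. This makes the second moment of $\Delta(z)$ easy to bound, and for $|z|<1$ it turns out that even the \emph{Frobenius} norm of $\Delta(z)$ is only about $n^{-1/2}$. So $I-zY_n$ is invertible, which is the Bai--Yin bound on the spectral radius, and its inverse is close to $T(z)$, whose coefficients are controlled by the same computation. The only combinatorial input is the count in Section \ref{moment-sec}, and the entries are never truncated. Beyond that, we use only textbook facts such as Rouch\'e's theorem and Doob's maximal inequality.

Theorem \ref{main} is proven in Sections \ref{reduce-sec}--\ref{as-sec}. In Section \ref{mean-sec} we observe that the result \cite[Theorem 1.9]{tao} on matrices with non-zero mean follows in a few more lines:

\begin{theorem}[Non-zero mean]\label{mean}
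Let $X_n$ be an iid random matrix with $\kappa<\infty$, fix $\mu\in\C\setminus\{0\}$, and put $\phi_n:=\frac{1}{\sqrt n}(1,\ldots,1)^*$. Then almost surely one eigenvalue of $Y_n+\mu\sqrt n\phi_n\phi_n^*$ equals $\mu\sqrt n+o(1)$, and all the others have modulus at most $1+o(1)$.
\end{theorem}

The remaining results of \cite{tao}, on large random perturbations and on zero row sums, are not treated here.

\begin{remark}
We never use that the entries have a common law. Both theorems hold, with the same proofs, for any infinite array of independent entries of mean zero and variance one with $\kappa:=\sup_{i,j}\E|x_{ij}|^4<\infty$.
\end{remark}

\subsection{Acknowledgments}

Several ingredients are borrowed. The reduction in Section \ref{reduce-sec} to a determinant of bounded size is the one in \cite{tao}, where it is credited to suggestions of Guionnet and Deift; see also \cite{br}. Replacing matrix powers by sums over restricted walks is a familiar device, used with non-backtracking walks in \cite{fs} and with self-avoiding walks in \cite{massoulie}. The use of orthogonality of multilinear monomials in this circle of problems comes from \cite{bcg}. Encoding an Euler trail by the order of the exits from each vertex is classical \cite{best}, and is applied to the spectral radius in \cite{han2}. Lemma \ref{bonami} is Bonami's inequality \cite{bonami}, with its usual inductive proof \cite[\S 9.1]{odonnell}. What we have not seen elsewhere is the approximate inverse \eqref{inverse} together with the Frobenius bound on its error.

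\subsection{Asymptotic notation}

Both $A=O(B)$ and $A\ll B$ mean $|A|\leq CB$ for a deterministic constant $C$. This constant may depend on fixed data such as $\kappa,\eps,r$, but not on $n$, on the spectral parameter $z$, or on the length $k$ of a walk. We write $[n]:=\{1,\ldots,n\}$, $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|_F$ for the Frobenius norm of a matrix (which dominates the operator norm), and $\|Z\|_p:=(\E|Z|^p)^{1/p}$ for a random scalar or vector $Z$. From now on $\kappa<\infty$.

\section{Reduction to a resolvent estimate}\label{reduce-sec}

All the probabilistic content of Theorem \ref{main} lies in the following statement, whose proof begins in the next section.

\begin{proposition}[Resolvent estimate]\label{resolvent}
For each $0<r<1$ there is $c=c(r,\kappa)>0$ with the following property. Let $u_n,v_n\in\C^n$ be deterministic unit vectors. Then almost surely, for all large $n$ and all $|z|\leq r$, the matrix $I-zY_n$ is invertible and
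$$ u_n^*(I-zY_n)^{-1}v_n=u_n^*v_n+O(n^{-c}). $$
\end{proposition}

Let us deduce Theorem \ref{main}. Let $d\geq 1$ bound the ranks, and use the singular value decomposition to factor $C_n=AB$, with $A$ of size $n\times d$ and $B$ of size $d\times n$, both of operator norm $O(1)$. Put $r:=1/(1+2\eps)$ and $D:=\{z:|z|\leq r\}$. We apply Proposition \ref{resolvent} to the $O(1)$ pairs formed by a row of $B$ and a column of $A$, after normalising them. Almost surely, for large $n$, the functions
$$ f(z):=\det\bigl(I_d-zB(I-zY_n)^{-1}A\bigr),\qquad g(z):=\det(I_d-zBA) $$
are then holomorphic near $D$ and differ by $O(n^{-c})$ on $D$. The identity $\det(I+PQ)=\det(I+QP)$ gives
\begin{equation}\label{factor}
\det(I-z(Y_n+C_n))=\det(I-zY_n)\,f(z),\qquad \det(I-zC_n)=g(z).
\end{equation}
Hence the eigenvalues of $Y_n+C_n$ with $|\lambda|\geq 1+2\eps$ are the reciprocals of the zeroes of $f$ in $D$, with multiplicity. Likewise the zeroes of $g$ in $D$ are the points $z_i:=1/\lambda_i(C_n)$, $1\leq i\leq j$.

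Now $g(z)$ is a product of at most $d$ factors $1-z\lambda$, one for each non-zero eigenvalue $\lambda$ of $C_n$. For $z\in D$ the factor with $\lambda=\lambda_i(C_n)$, $i\leq j$, has modulus at least $|z-z_i|$. Every other factor has $|\lambda|\leq 1+\eps$, and so has modulus at least $\eps/(1+2\eps)$. Let $U$ be the union of the open disks of radius $\delta:=n^{-c/(2d)}$ about the $z_i$; its closure lies in $D$ for large $n$. On $D\setminus U$ we have $|g|\gg\delta^d=n^{-c/2}$, and therefore $|f-g|<|g|$ for large $n$.

It follows that $f$ has no zero in $D\setminus U$, and by Rouch\'e's theorem each component of $U$ contains as many zeroes of $f$ as of $g$. The components have diameter at most $2d\delta$, so $f$ has exactly $j$ zeroes in $D$, of the form $z_i+O(\delta)$. Since $|z_i|\geq 1/\|C_n\|_{op}\gg 1$, taking reciprocals gives Theorem \ref{main} with $c'=c/(2d)$.

\section{An approximate inverse}\label{inverse-sec}

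We turn to Proposition \ref{resolvent}. Fix $r$, and abbreviate $u=u_n$, $v=v_n$.

A \emph{walk} of length $k$ in $[n]$ is a sequence $\gamma=(\gamma_0,\ldots,\gamma_k)\in[n]^{k+1}$. Its \emph{edges} are the ordered pairs $(\gamma_{t-1},\gamma_t)$, loops being allowed, and we set $x_\gamma:=\prod_{t=1}^kx_{\gamma_{t-1}\gamma_t}$. A walk is a \emph{trail} if its edges are distinct. It is a \emph{near-trail} if its first edge occurs exactly twice and each of its other edges occurs once. Define $n\times n$ matrices $T_k,N_k$ by
$$ (T_k)_{ij}:=\sum_{\gamma\text{ trail}}x_\gamma,\qquad (N_k)_{ij}:=\sum_{\gamma\text{ near-trail}}x_\gamma, $$
both sums being over walks of length $k$ in $[n]$ from $i$ to $j$. Thus $T_0=I$, $T_1=X_n$, $N_1=0$ and $N_2=\operatorname{diag}(x_{ii}^2)$.

The walks obtained by attaching an edge to the front of a trail are precisely the trails and near-trails of positive length, so
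$$ X_nT_{k-1}=T_k+N_k\qquad(k\geq 1). $$
With $K:=\lfloor\sqrt n\rfloor$, this telescopes to
\begin{equation}\label{inverse}
(I-zY_n)T(z)=I-\Delta(z),
\end{equation}
where
$$ T(z):=\sum_{k=0}^{K-1}\Bigl(\frac{z}{\sqrt n}\Bigr)^kT_k,\qquad
\Delta(z):=\Bigl(\frac{z}{\sqrt n}\Bigr)^KT_K+\sum_{k=1}^K\Bigl(\frac{z}{\sqrt n}\Bigr)^kN_k. $$
We need one bound for each of these two matrices.

\begin{lemma}[The error is small]\label{error}
Fix $0<\eta<1/2$. Almost surely, for all large $n$ and all $|z|\leq r$, one has $\|\Delta(z)\|_F\ll n^{-1/2+\eta}$.
\end{lemma}

\begin{lemma}[Coefficients of $T$]\label{coef}
There is $0<c_0<1/2$, depending only on $r$ and $\kappa$, such that almost surely, for all large $n$ and all $|z|\leq r$,
$$ |u^*T(z)v-u^*v|\ll n^{-c_0},\qquad |u^*T(z)|\ll n^{1/2-c_0}. $$
\end{lemma}

Assume these for the moment, and take $\eta:=c_0/2$. For large $n$ we have $\|\Delta(z)\|_{op}\leq 1/2$, so \eqref{inverse} shows that $I-zY_n$ is invertible, with
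$$ (I-zY_n)^{-1}=T(z)+T(z)\Delta(z)(I-\Delta(z))^{-1}. $$
Consequently
$$ |u^*(I-zY_n)^{-1}v-u^*v|\leq|u^*T(z)v-u^*v|+2\,|u^*T(z)|\,\|\Delta(z)\|_F\ll n^{-c_0/2}, $$
which is Proposition \ref{resolvent}. It remains to prove the two lemmas.

\section{A second moment computation}\label{moment-sec}

Both lemmas will be derived from the following estimate.

\begin{lemma}[Second moments]\label{second}
For $1\leq k\leq\sqrt n$ and $i,j\in[n]$,
$$ \E|(T_k)_{ij}|^2\ll k^2n^{k-1},\qquad \E\|N_k\|_F^2\ll k^3n^{k-1}. $$
\end{lemma}

\begin{proof}
Call $\gamma'$ a \emph{rearrangement} of $\gamma$ if the two walks start at the same vertex and use each edge equally often. We first claim that if $\gamma,\gamma'$ have the same start $i$ and the same end, and are both trails or both near-trails, then $\E x_\gamma\overline{x_{\gamma'}}=0$ unless $\gamma'$ is a rearrangement of $\gamma$.

If the expectation is non-zero, then no edge is used exactly once by the two walks together. This settles the case of trails. For near-trails with first edges $e,e'$, it shows that every edge other than $e,e'$ is used equally often by the two walks, so we are done if $e=e'$. Suppose $e\neq e'$. Both edges start at $i$, so by symmetry we may assume $e=(i,a)$ with $a\neq i$, and then $e'$ does not touch $a$. As $\gamma$ uses $e$ twice and $\gamma'$ uses it at most once, the number of arrivals at $a$ minus the number of departures from $a$ is larger for $\gamma$ than for $\gamma'$. This is absurd, because that number depends only on the endpoints of the walk. The claim follows.

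When $\gamma'$ is a rearrangement of $\gamma$, the expectation is at most $\kappa$. A rearrangement is determined by the order in which it takes the edges leaving each vertex. So $\gamma$ has at most
$$ W(\gamma):=\prod_{a\in[n]}m_a! $$
rearrangements, where $m_a$ is the number of occurrences of $a$ in the sequence $\gamma$. Therefore
\begin{equation}\label{weights}
\E|(T_k)_{ij}|^2\leq\kappa\sum_{\gamma_0=i,\ \gamma_k=j}W(\gamma),\qquad
\E\|N_k\|_F^2\leq\kappa\sum_{t=1}^{k-1}\ \sum_{\gamma_t=\gamma_0,\ \gamma_{t+1}=\gamma_1}W(\gamma),
\end{equation}
where $\gamma$ now ranges over all of $[n]^{k+1}$ subject to the stated constraints.

To bound these sums, build $\gamma$ from left to right. Appending $a$ to a sequence of at most $k$ terms, in which $a$ already occurs $m_a$ times, multiplies $W$ by $m_a+1$. This factor is at most $k+1$, and its sum over $a\in[n]$ is at most $n+k$. In each sum over $\gamma$ in \eqref{weights}, two terms of the sequence are forced when we reach them, and the other $k-1$ are free. Each such sum is thus at most
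$$ (k+1)^2(n+k)^{k-1}\leq(k+1)^2n^{k-1}\exp(k^2/n)\ll k^2n^{k-1}, $$
and the lemma follows.
\end{proof}

\section{Almost sure bounds}\label{as-sec}

Lemma \ref{second} and Chebyshev's inequality give failure probabilities of order $1/n$ at best, which just fail to be summable. We gain the little that is missing from a maximal inequality in the case of $\Delta$, and from multilinearity in the case of $T$.

\subsection{Proof of Lemma \ref{error}}

By Lemma \ref{second}, the quantity $(r/\sqrt n)^K\|T_K\|_F$ has expectation $O(nr^K)$, which decays faster than any power of $n$. By Markov's inequality and the Borel--Cantelli lemma, it is almost surely at most $1/n$ for large $n$.

For the other terms, write $N_k^{(n)}$ to show the dependence on $n$, and let $\mathcal F_m$ be generated by the entries of $X_m$. Let $m\leq n$. A near-trail that starts and ends in $[m]$ but does not stay there has one edge leaving $[m]$ and another re-entering it. At least one of these is used only once, so $\E(x_\gamma\mid\mathcal F_m)=0$. The top left $m\times m$ block of $\E(N_k^{(n)}\mid\mathcal F_m)$ is therefore $N_k^{(m)}$. By Jensen's inequality, $\|N_k^{(n)}\|_F$ is a submartingale in $n$.

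Fix $s>1$ with $rs<1$. For $L=\lfloor s^{2l}\rfloor$, $l=1,2,\ldots$, consider the non-negative submartingale
$$ M_n:=\sum_{1\leq k\leq\sqrt L}\Bigl(\frac{rs}{\sqrt L}\Bigr)^k\|N_k^{(n)}\|_F\qquad(1\leq n\leq L). $$
Lemma \ref{second} gives $\E M_L\ll L^{-1/2}\sum_kk^{3/2}(rs)^k\ll L^{-1/2}$. By Doob's maximal inequality,
$$ \P\Bigl(\max_{n\leq L}M_n>L^{-1/2+\eta}\Bigr)\leq L^{1/2-\eta}\,\E M_L\ll L^{-\eta}, $$
and this is summable in $l$. Every $n$ satisfies $n\leq L\leq s^2n$ for one of these $L$, and then $r/\sqrt n\leq rs/\sqrt L$. So almost surely, for large $n$,
$$ \sum_{k=1}^K\Bigl(\frac{r}{\sqrt n}\Bigr)^k\|N_k^{(n)}\|_F\leq M_n\leq n^{-1/2+\eta}. $$
The triangle inequality now gives Lemma \ref{error}. \qed

\subsection{Proof of Lemma \ref{coef}}

We use the following standard inequality, and include its proof since our variables are complex and our coefficients are vectors.

\begin{lemma}[Bonami's inequality]\label{bonami}
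Let $F$ be a multilinear polynomial in the $x_{ij}$, homogeneous of degree $k$, with coefficients in $\C^m$. Then $\|F\|_4^2\leq(5\kappa)^k\|F\|_2^2$.
\end{lemma}

\begin{proof}
We induct on the number of variables, constant polynomials being trivial. Write $F=G+xH$, where $x$ is one of the variables and $G,H$ have degrees $k,k-1$ and do not involve $x$. Then $|F|^2=|G|^2+b+|x|^2|H|^2$, where $b:=2\Re(xG^*H)$ has mean zero in $x$ and $|b|\leq 2|x||G||H|$. Averaging in $x$ alone,
\begin{align*}
\E_x|F|^4&=|G|^4+2|G|^2|H|^2+\E_x(b+|x|^2|H|^2)^2\\
&\leq|G|^4+10|G|^2|H|^2+2\kappa|H|^4\leq(|G|^2+5\kappa|H|^2)^2.
\end{align*}
By the triangle inequality in $L^2$ and the induction hypothesis,
$$ \|F\|_4^2\leq\|G\|_4^2+5\kappa\|H\|_4^2\leq(5\kappa)^k(\|G\|_2^2+\|H\|_2^2)=(5\kappa)^k\|F\|_2^2. \qedhere $$
\end{proof}

Let $1\leq k<K$. The off-diagonal entries of $T_k$ are pairwise orthogonal in $L^2$, because the edges of a trail with distinct endpoints determine its start and its end. We use this for the off-diagonal part of $u^*T_kv$, and the triangle inequality with $\sum_i|u_i||v_i|\leq 1$ for the diagonal part. Together with Lemma \ref{second}, this gives
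$$ \|u^*T_kv\|_2\leq 2\max_{i,j}\|(T_k)_{ij}\|_2\ll kn^{(k-1)/2}. $$
The bound holds for every unit vector $v$. Averaging its square over the standard basis vectors shows that $n^{-1/2}u^*T_k$ obeys it too. Hence the vector
$$ F_k:=n^{-k/2}\bigl(u^*T_kv,\ n^{-1/2}u^*T_k\bigr)\in\C^{n+1} $$
satisfies $\|F_k\|_2\ll kn^{-1/2}$. Since trails repeat no edge, Lemma \ref{bonami} applies to $F_k$.

Choose $0<\theta<1$ so small that $r(5\kappa)^{\theta/2}<1$, and define $p>2$ by $\frac1p=\frac12-\frac\theta4$. By H\"older's inequality,
$$ \|F_k\|_p\leq\|F_k\|_2^{1-\theta}\|F_k\|_4^\theta\ll(5\kappa)^{\theta k/2}kn^{-1/2}. $$
Summing, we find that $Z_n:=\sum_{k=1}^{K-1}r^k|F_k|$ has $\|Z_n\|_p\ll n^{-1/2}$. With $c_0:=\theta/8$, Markov's inequality gives
$$ \P(Z_n>n^{-c_0})\ll n^{-p(1/2-c_0)}, $$
which is summable because $\frac12-c_0>\frac1p$. Thus almost surely $Z_n\leq n^{-c_0}$ for large $n$. For all $|z|\leq r$ we have
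$$ |u^*T(z)v-u^*v|\leq Z_n,\qquad |u^*T(z)|\leq 1+\sqrt n\,Z_n. $$
This proves Lemma \ref{coef}, and with it Proposition \ref{resolvent} and Theorem \ref{main}. \qed

\section{Non-zero mean}\label{mean-sec}

Finally we prove Theorem \ref{mean}. Fix $0<r<1$ and let $h(z):=\phi_n^*(I-zY_n)^{-1}\phi_n-1$. By Proposition \ref{resolvent}, almost surely, for large $n$, this function is holomorphic and $O(n^{-c})$ on $|z|\leq r$. As $h(0)=0$, the Schwarz lemma improves the bound to $O(n^{-c}|z|)$.

Factoring the determinant as in \eqref{factor}, we see that the eigenvalues of $Y_n+\mu\sqrt n\phi_n\phi_n^*$ of modulus at least $1/r$ are the reciprocals of the zeroes in $|z|\leq r$ of
$$ z(1+h(z))-\frac{1}{\mu\sqrt n}. $$
This function differs from $z$ by $o(1)$, so by Rouch\'e's theorem it has exactly one such zero $z_0$ for large $n$. The equation forces $z_0=O(n^{-1/2})$, and hence
$$ 1/z_0=\mu\sqrt n\,(1+h(z_0))=\mu\sqrt n+O(n^{-c}). $$
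Letting $r$ tend to $1$ along a sequence completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{best} T. van Aardenne-Ehrenfest, N. G. de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin \textbf{28} (1951), 203--217.

\bibitem{baiyin} Z. D. Bai, Y. Q. Yin, \emph{Limiting behavior of the norm of products of random matrices and two problems of Geman--Hwang}, Probab. Theory Related Fields \textbf{73} (1986), 555--569.

\bibitem{br} F. Benaych-Georges, R. R. Nadakuditi, \emph{The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices}, Adv. Math. \textbf{227} (2011), 494--521.

\bibitem{bonami} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{bc} C. Bordenave, M. Capitaine, \emph{Outlier eigenvalues for deformed i.i.d. random matrices}, Comm. Pure Appl. Math. \textbf{69} (2016), 2131--2194.

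\bibitem{bcg} C. Bordenave, D. Chafa\"i, D. Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022), 1163--1181.

\bibitem{cow} N. Coston, S. O'Rourke, P. M. Wood, \emph{Outliers in the spectrum for products of independent random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 1284--1320.

\bibitem{fs} O. N. Feldheim, S. Sodin, \emph{A universality result for the smallest eigenvalues of certain sample covariance matrices}, Geom. Funct. Anal. \textbf{20} (2010), 88--123.

\bibitem{geman} S. Geman, \emph{The spectral radius of large random matrices}, Ann. Probab. \textbf{14} (1986), 1318--1328.

\bibitem{hln} W. Hachem, M. Louvaris, J. Najim, \emph{Extreme eigenvalues and eigenvectors for finite rank additive deformations of non-Hermitian sparse random matrices}, preprint, 2026.

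\bibitem{han} Y. Han, \emph{Finite rank perturbation of non-Hermitian random matrices: heavy tail and sparse regimes}, arXiv:2407.21543.

\bibitem{han2} Y. Han, \emph{Spectral radius concentration for inhomogeneous random matrices with independent entries}, arXiv:2501.01079.

\bibitem{massoulie} L. Massouli\'e, \emph{Community detection thresholds and the weak Ramanujan property}, Proc. 46th ACM Symposium on Theory of Computing (2014), 694--703.

\bibitem{mr} S. Mohanty, A. Rajaraman, \emph{Eigenvalue bounds for random matrices via zerofreeness}, arXiv:2509.25471.

\bibitem{odonnell} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{or} S. O'Rourke, D. Renfrew, \emph{Low rank perturbations of large elliptic random matrices}, Electron. J. Probab. \textbf{19} (2014), no. 43, 1--65.

\bibitem{tao} T. Tao, \emph{Outliers in the spectrum of iid matrices with bounded rank perturbations}, Probab. Theory Related Fields \textbf{155} (2013), 231--263; corrected version at arXiv:1012.4818.

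\bibitem{tv} T. Tao, V. Vu, \emph{Random matrices: universality of ESDs and the circular law} (with an appendix by M. Krishnapur), Ann. Probab. \textbf{38} (2010), 2023--2065.

\end{thebibliography}

\end{document}
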